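\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\def\R{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\T{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\Ra}{\textup{R}_\eps}
\newcommand{\q}{\textup{q}_\eps}
\newcommand{\ax}{\textup{ax}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Least energy solutions in every symmetry class]{Least energy solutions of biharmonic NLS\\ in every symmetry class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Rayleigh quotient of the equation
\[\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u\quad\text{in }\R^d\]
attains its infimum in the symmetry class of every closed subgroup of $O(d)$, for all $\eps>0$ and all subcritical $p>2$. This includes $O(d-1)\times O(1)$, the case left open in the block-radial symmetry breaking theorem of Mandel and Oliveira e Silva. For $d\geq3$ we settle that case for all symbols covered by their theorem, and we construct such symbols for which no ground state is $O(d-1)\times O(1)$-symmetric. Finally, we obtain infinitely many solutions that are neither radial nor block-radial, in the whole subcritical range.
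\end{abstract}

\maketitle

\section{Introduction}

The biharmonic nonlinear Schr\"odinger equation
\begin{equation}\label{bih}
\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u\quad\text{in }\R^d\qquad(d\geq2,\ \eps>0)
\end{equation}
is the case $g_\eps(r)=(r^2-1)^2+\eps$ of
\begin{equation}\label{gen}
g_\eps(|D|)u=|u|^{p-2}u\quad\text{in }\R^d.
\end{equation}
A \emph{ground state} is a solution minimizing the Rayleigh quotient $\q(u)/\|u\|_p^2$, where $\q(u):=\int g_\eps(|\xi|)|\widehat u(\xi)|^2\d\xi$. Lenzmann and Weth \cite{LW} showed that the ground states of \eqref{bih} are nonradial if $2<p<2_\star:=2\frac{d+1}{d-1}$ and $\eps$ is small. Mandel and Oliveira e Silva \cite{MOS} extended this to the groups $G_k:=O(d-k)\times O(k)$ and to \emph{$(s,\gamma)$-admissible} symbols. Here $s>\frac d{d+1}$ and $\gamma>1$, and admissibility means that $g_\eps$ is measurable and that, uniformly in $\eps\in(0,1)$,
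\[
g_\eps(r)\cong\eps+|r-1|^\gamma\ \text{ if }|r-1|\leq\tfrac12,\qquad g_\eps(r)\cong1+r^{2s}\ \text{ otherwise}.
\]
The biharmonic symbol has $s=\gamma=2$. The subcritical range is $2<p<2_s^\star:=\frac{2d}{(d-2s)_+}$.

Given a closed subgroup $G\subset O(d)$ and a continuous homomorphism $\chi:G\to\{\pm1\}$, set
\[
H^s_{G,\chi}:=\{u\in H^s(\R^d):u\circ A=\chi(A)u\text{ for all }A\in G\},\qquad
\Ra^{G,\chi}(p):=\inf_{0\neq u\in H^s_{G,\chi}}\frac{\q(u)}{\|u\|_p^2}.
\]
If $\chi=1$ and $G$ is $\{1\}$, $O(d-1)\times\{1\}$, $G_k$ or $O(d)$, we write $\Ra^\circ$, $\Ra^\ax$, $\Ra^k$ or $\Ra^{\textup{rad}}$, respectively. Thus $\Ra^\circ\leq\Ra^\ax\leq\Ra^1$. The main result of \cite{MOS}, Theorem~1.2 there, states that for $k\leq\lfloor d/2\rfloor$, $2<p<2_\star^k:=2\frac{d+k}{d+k-2}$ and small $\eps$,
\begin{equation}\label{chain}
\Ra^\circ\vee\Ra^1<\Ra^2<\cdots<\Ra^k<\Ra^{k+1}\wedge\cdots\wedge\Ra^{\lfloor d/2\rfloor}\leq\Ra^{\textup{rad}}.
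\end{equation}
It also states that these quotients are attained, with the possible exception of $\Ra^1$, which yields $k+1$ solutions. Two problems are posed in \cite[Appendix~C]{MOS}. Is $\Ra^1$ attained? Are ground states $G_1$-symmetric, or is $\Ra^\circ<\Ra^1$? The second is still recorded as open by Klein and Roudenko \cite{KR}, who compute $G_1$-symmetric solutions numerically in the plane.

Our main result solves the first problem for \eqref{bih}, with no restriction on $\eps$, on the subcritical exponent, or on the group.

\begin{theorem}\label{thm_all}
Assume $d\geq2$, $2<p<2_2^\star$, $\eps>0$, and let $g_\eps$ be the biharmonic symbol. Whenever $H^2_{G,\chi}\neq\{0\}$, the infimum $\Ra^{G,\chi}(p)$ is attained at a solution of \eqref{bih}.
\end{theorem}

The analogue for $-\Delta u+u=|u|^{p-2}u$ fails already for functions that are odd in one variable, because minimizing sequences split into two bumps that repel each other. We show that, in contrast, any finitely many solutions of \eqref{bih} attract each other at suitable large distances, whatever the shape of the configuration. No nondegeneracy is needed. The oscillating linear interactions may cancel, and then the sign of the nonlinear interaction decides. For $p\leq3$ we determine this sign on average through the Bessel integrals of Appendix~\ref{app_bessel}.

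General admissible symbols give no control of the tails of solutions. A different argument nevertheless removes the exception from \cite[Theorem~1.2]{MOS}.

\begin{theorem}\label{thm_one}
Assume $2<p<2_\star$, and either $d\geq3$, or $d=2$ and $p\geq3$. Let $g_\eps$ be $(s,\gamma)$-admissible. For all sufficiently small $\eps>0$,
\begin{equation}\label{bind1}
\Ra^1(p)<2^{1-\frac2p}\,\Ra^\ax(p),
\end{equation}
and $\Ra^1(p)$ is attained at a solution of \eqref{gen}. Hence every quotient in \eqref{chain} is attained.
\end{theorem}

We turn to the second problem. When $p$ is an even integer, exponentially decaying ground states are even up to translation, by a theorem of Bugiera, Lenzmann and Sok \cite{BLS} for smooth symbols. For $d\geq3$ the interval $(2,2_\star)$ contains no even integer, and $G_1$-symmetry can break at each of its points.

\begin{theorem}\label{thm_link}
Assume $d\geq3$ and $2<p<2_\star$. There exist $b_j\in\R$ and $c_j>0$ such that the $(2,2)$-admissible symbol given by
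\begin{equation}\label{symbol}
\frac1{g_\eps(r)}=\sum_{j=0}^6\frac{c_j}{(r^2-1-b_j\sqrt\eps)^2+\eps}
\end{equation}
satisfies $\lim_{\eps\to0^+}\Ra^1(p)/\Ra^\ax(p)>1$. For small $\eps$ we therefore have $\Ra^\circ(p)<\Ra^1(p)$, and no ground state is $G_1$-symmetric, even after a rigid motion.
\end{theorem}

For these symbols, \eqref{chain} begins with the strict inequalities $\Ra^\circ<\Ra^1<\cdots<\Ra^k$. Our last result concerns the number of solutions.

\begin{theorem}\label{thm_many}
Assume $d\geq2$ and $2<p<2_s^\star$. Let $g_\eps$ be $(s,\gamma)$-admissible. For all sufficiently small $\eps>0$, equation \eqref{gen} has solutions $u_m$ with $\q(u_m)\to\infty$, none of which becomes radial or $G_k$-symmetric, for any $k$, after a rigid motion. No smallness is needed if $d\geq4$ or if $g_\eps$ is the biharmonic symbol.
\end{theorem}

For fourth order equations in dimensions $d=4$ and $d\geq6$, infinitely many nonradial solutions were found by d'Avenia, Pomponio and Schino \cite{DPS}.

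Two cases of the above problems remain open. We do not decide whether $\Ra^\circ<\Ra^1$ for the biharmonic symbol itself. We also do not know whether $\Ra^1$ is attained for every admissible symbol when $d=2$ and $2<p<3$.

Several ingredients are borrowed. The compactness criterion is an equivariant form of Lions' method \cite{L}, and its use with sign characters follows Clapp and coauthors \cite{CL,CMP}. Testing with sums of distant solutions goes back at least to Bahri and Li \cite{BL}. Oscillating tails are a classical source of multibump solutions in one dimension; see \cite{BS}. The envelope scaling in \S\ref{sec_poles} is that of Newell and Whitehead \cite{NW} and Segel. The construction in \S\ref{sec_link} exploits negative binomial coefficients, as do Boas' counterexamples to the Hardy--Littlewood majorant property \cite{Bo}. A transfer of such examples to the line by slowly varying envelopes appears in \cite{BLS}.

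\subsection{Structure of the paper}
Theorems \ref{thm_all}--\ref{thm_many} are proved in \S\S\ref{sec_attr}--\ref{sec_many}, in this order. Appendix~\ref{app_comp} contains the compactness criterion, Appendix~\ref{app_bessel} an inequality used in \S\ref{sec_attr}, and Appendix~\ref{app_plane} the planar case of Theorem~\ref{thm_one}.

\subsection{Notation}
We write $X\lesssim Y$ if $|X|\leq CY$, and $X\cong Y$ if $X\lesssim Y\lesssim X$. The letter $c$ denotes small positive constants, $\wedge$ and $\vee$ denote minimum and maximum, and $x=(x',x_d)$. We set
\[
f(a):=|a|^{p-2}a,\qquad\beta:=\tfrac p2,\qquad\delta:=\tfrac12-\tfrac1p,\qquad\alpha:=(d+1)\delta,\qquad h:=\eps^{1/\gamma}.
\]
Elements of $H^s$ are taken real-valued. This changes no infimum, since $\q(v+iw)=\q(v)+\q(w)$ and $\|v+iw\|_p^2\leq\|v\|_p^2+\|w\|_p^2$. From \cite[Theorem~1.3]{MOS} we use that, for admissible symbols and $2<p<2_s^\star$,
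\begin{equation}\label{rate}
\Ra^\circ\cong\Ra^\ax\cong\Ra^1\cong\eps h^{-(1\wedge\alpha)}\qquad(\eps\to0^+).
\end{equation}

\section{Attraction at large distances}\label{sec_attr}

This section contains the proof of Theorem~\ref{thm_all}. The symbol is biharmonic and $\eps>0$ is fixed.

\subsection{Far field}
Define $\zeta=\nu+i\kappa$ by $\zeta^2=1+i\sqrt\eps$ and $\nu>\kappa>0$. The resolvent $\mathcal R:=(-\Delta-\zeta^2)^{-1}$ is convolution with a radial function $\Phi\in L^1$, and $\Phi(x)=O(e^{-\kappa|x|})$ for $|x|\geq1$. For real $F$ we have $g_\eps(|D|)^{-1}F=\eps^{-1/2}\Im\mathcal RF$.

For $\eta\in\R^{d-1}$, let $\lambda=\lambda(\eta)$ be the root of $|\eta|^2-\zeta^2$ with positive real part. Then $|\lambda|\geq\eps^{1/4}$, the real part increases from $\kappa$ to $\infty$ with $|\eta|$, and
\[
\lambda(\eta)=-i\zeta+\tfrac i{2\zeta}|\eta|^2+O(|\eta|^4),\qquad\Re\tfrac i{2\zeta}>0.
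\]
Let $B_\tau$ be the ball $\{\Re\lambda<\tau\}$. With a tilde denoting the Fourier transform in $x'$,
\[
\widetilde{\mathcal RF}(\eta,t)=\frac1{2\lambda}\int_\R e^{-\lambda|t-t'|}\widetilde F(\eta,t')\d t'.\qquad\text{Put}\quad a_F(\eta):=\frac1{2\lambda}\int_\R e^{\lambda t'}\widetilde F(\eta,t')\d t'.
\]
Then $\widetilde{\mathcal RF}-e^{-\lambda t}a_F=\lambda^{-1}\int_t^\infty\sinh(\lambda(t-t'))\widetilde F(\eta,t')\d t'$. Using this formula on $B_\tau$ and the preceding one elsewhere, we obtain
\begin{equation}\label{weighted}
e^{\tau t}\big\|\widetilde{\mathcal RF}(\cdot,t)-\mathbf 1_{B_\tau}e^{-\lambda t}a_F\big\|_2\leq\eps^{-\frac14}\int_\R e^{\tau t'}\|F(\cdot,t')\|_2\d t'
\end{equation}
for all $t\in\R$ and every $\tau>0$ for which the right side is finite.

\begin{lemma}\label{lem_far}
Let $|F|\lesssim e^{-\mu|x|}$ and $\kappa<\tau<\mu$. Then $a_F$ is real-analytic on $B_\mu$, and the following hold as $t\to\infty$.
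\begin{enumerate}
\item[(i)] If $a_F\not\equiv0$, then $t^me^{-i\zeta t}\mathcal RF(\sqrt t\,y,t)$ converges in $L^2\cap L^\infty(\R^{d-1})$, for some $m>0$, to a nonzero polynomial times a complex Gaussian.
\item[(ii)] Either $\mathcal RF(0,t)=O(e^{-\tau t})$, or $t^me^{-i\zeta t}\mathcal RF(0,t)$ has a nonzero limit for some $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Analyticity follows from the decay of $F$. Write
\[
\mathcal RF(x',t)=(2\pi)^{\frac{1-d}2}\int_{B_\tau}e^{ix'\cdot\eta-\lambda t}a_F(\eta)\d\eta+\rho(x',t).
\]
By \eqref{weighted}, $\|\rho(\cdot,t)\|_2\lesssim e^{-\tau t}$. Since $(-\Delta-\zeta^2)\rho=F$, interior elliptic estimates give the same bound in $L^\infty$.

Let $P$ be the lowest nonzero homogeneous Taylor term of $a_F$ at the origin, and $m:=\frac12(d-1+\deg P)$. Replace $\eta$ by $\eta/\sqrt t$ and use $\Re\lambda\geq\kappa+c|\eta|^2$ on $B_\tau$. Dominated convergence in $L^1\cap L^2(\d\eta)$ gives (i), the limit being the inverse Fourier transform of $P(\eta)e^{-i|\eta|^2/(2\zeta)}$.

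At $x'=0$ we may replace $a_F$ by its average over $O(d-1)$. If this average vanishes identically, then only $\rho$ remains. Otherwise its lowest Taylor term is a multiple of some $|\eta|^{2j}$, and $\int|\eta|^{2j}e^{-i|\eta|^2/(2\zeta)}\d\eta\neq0$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem_tail}
Let $0\neq u\in H^2$ solve \eqref{bih}. Then $|u|\lesssim e^{-\kappa|x|}$. Moreover, for each choice of orthonormal coordinates there exist $m>0$ and a Schwartz function $W$, nonzero almost everywhere, such that
\[
t^me^{\kappa t}u(\sqrt t\,y,t)-\Re\big(e^{i\nu t}W(y)\big)\to0\quad\text{in }L^2\cap L^\infty(\R^{d-1}),\quad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
Set $F:=\eps^{-1/2}f(u)$ and $\psi:=\mathcal RF$, so that $u=\Im\psi$. By the usual subcritical bootstrap, $u$ is bounded and tends to zero at infinity. For $0<\kappa'<\kappa$ and $\omega_L:=e^{\kappa'(|x|\wedge L)}$ we therefore have, uniformly in $L$,
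\[
\|\omega_Lu\|_\infty\leq\|e^{\kappa'|\cdot|}\Phi\|_1\|\omega_LF\|_\infty\leq\tfrac12\|\omega_Lu\|_\infty+C.
\]
Thus $|u|\lesssim e^{-\kappa'|x|}$. Taking $(p-1)\kappa'>\kappa$ and convolving once more gives $|\psi|\lesssim e^{-\kappa|x|}$. In particular,
\begin{equation}\label{potential}
|F|\lesssim e^{-4c_0|x|}|\psi|,\qquad4c_0:=(p-2)\kappa.
\end{equation}

By Lemma~\ref{lem_far}(i), it remains to exclude that $a_F$ vanishes near the origin. Suppose it does, and let $S_\tau:=\sup_te^{\tau t}\|\psi(\cdot,t)\|_2$. By \eqref{weighted}, $S_\kappa<\infty$. If $S_\tau<\infty$, then \eqref{potential} shows that $\|e^{2c_0|x'|}F(\cdot,t)\|_2$ is bounded, and is $O(e^{-(\tau+2c_0)t})$ for $t>0$. Hence $a_F$ is real-analytic on $B_{\tau+c_0}$ and so vanishes there. Now \eqref{weighted} gives $S_{\tau+c_0}<\infty$. By induction there are arbitrarily large $\tau$ with
\[
S_\tau\leq C\int_\R e^{-4c_0|t|}e^{\tau t}\|\psi(\cdot,t)\|_2\d t<\infty,
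\]
where $C$ does not depend on $\tau$. Let $t_*:=\sup\{t:\psi(\cdot,t)\neq0\}\in(-\infty,\infty]$. Choose $T<t_*$ with $C\int_T^{t_*}e^{-4c_0|t|}\d t\leq\frac12$. Then $S_\tau\lesssim e^{\tau T}$ uniformly in $\tau$. This forces $\psi(\cdot,t)=0$ for $t>T$, a contradiction.
\end{proof}

\subsection{Interaction}

\begin{proposition}\label{prop_attr}
Let $n\geq2$, let $u_1,\dots,u_n\in H^2$ be nonzero solutions of \eqref{bih}, and let $y_1,\dots,y_n\in\R^d$ be distinct. Set $w_t:=\sum_ju_j(\cdot-ty_j)$ and $E:=\sum_j\|u_j\|_p^p$. There are arbitrarily large $t$ such that
\begin{equation}\label{attr}
\q(w_t)<E^{1-\frac2p}\|w_t\|_p^2.
\end{equation}
\end{proposition}

We normalize $\min_{i\neq j}|y_i-y_j|=1$ and put $v_j:=u_j(\cdot-ty_j)$. Define
\[
J(t):=\sum_{i\neq j}\int f(v_i)v_j,\qquad D(t):=\int\Psi_n(v_1,\dots,v_n),
\]
\[
\Psi_n(b_1,\dots,b_n):=\Big|\sum_jb_j\Big|^p-\sum_j|b_j|^p-p\sum_{i\neq j}f(b_i)b_j.
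\]
The equation gives $\q(w_t)=E+J$, while $\|w_t\|_p^p=E+pJ+D$. So \eqref{attr} reads $E(1+J/E)^\beta<E+pJ+D$. For small $|J|$ this follows from
\begin{equation}\label{goal}
\beta J-CJ^2+D>0,
\end{equation}
where $C=C(p,E)$. We write $\Psi:=\Psi_2$ and note that
\begin{equation}\label{double}
\Psi(a,b)=p(p-1)\int_0^a\!\!\int_0^b\big(|x+y|^{p-2}-|x|^{p-2}-|y|^{p-2}\big)\d y\d x.
\end{equation}
Call a term \emph{negligible} if it is $O(e^{-(\beta+c)\kappa t})$ for some $c>0$.

\begin{lemma}\label{lem_nonlin}
There exist $m'\in\R$ and a bounded function $\Pi$ with $\liminf_{T\to\infty}\frac1T\int_1^T\Pi>0$ such that $D(t)\geq t^{-m'}e^{-\beta\kappa t}\Pi(t)$ for large $t$.
\end{lemma}

\begin{proof}
At a point $x$, list the values $v_j(x)$ as $b_1,\dots,b_n$ with $|b_1|\geq|b_2|\geq\cdots$. List the distances $|x/t-y_j|$ as $r_1\leq r_2\leq\cdots$. Then $|b_j|\lesssim e^{-\kappa tr_j}$ by Lemma~\ref{lem_tail}. Since the $y_j$ are $1$-separated,
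\begin{equation}\label{geometry}
r_1+r_2\geq1,\qquad r_2\geq\tfrac12,\qquad r_3\geq\tfrac1{\sqrt3}>\tfrac12.
\end{equation}
If $n=2$, the error terms containing $b_3$ below are absent.

\emph{Case $p>3$.} Let $b':=b_2+\dots+b_n$. Then
\begin{align*}
\Psi_n-\Psi(b_1,b')&=\Psi_{n-1}(b_2,\dots,b_n)+pb_1\Big(f(b')-\sum_{j\geq2}f(b_j)\Big)\\
&=O(|b_1||b_2|^{p-2}|b_3|).
\end{align*}
By \eqref{geometry}, $r_1+(p-2)r_2+r_3\geq\beta+\frac1{\sqrt3}-\frac12$, so the integral of this error is negligible. The integrand in \eqref{double} has the sign of $xy$, whence $\Psi(a,b)\geq c(|a|\wedge|b|)^p$.

Choose labels and coordinates so that $y_1=-\frac12e_d$ and $y_2=\frac12e_d$. Apply Lemma~\ref{lem_tail} to $u_1$ in the direction $e_d$ and to $u_2$ in the direction $-e_d$, obtaining $m_1,W_1$ and $m_2,W_2$. Let $x=(\sqrt{t/2}\,y,z)$, where $0\leq z\leq2\pi/\nu$ and $y$ lies in a ball on which $|W_1|,|W_2|\geq c$. On a fixed proportion of this set, $|v_1|$ and $|v_2|$ both exceed $ct^{-(m_1\vee m_2)}e^{-\kappa t/2}$. The other $v_j$ are exponentially smaller there, because $|y_j|\geq\sqrt3/2$. The claim follows with a constant $\Pi$.

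\emph{Case $2<p\leq3$.} The terms containing $f$ cancel in $\Psi_n-\sum_{i<j}\Psi(b_i,b_j)$. What remains is
\[
\Big[|b_1+b'|^p-|b_1|^p-\sum_{j\geq2}\big(|b_1+b_j|^p-|b_1|^p\big)\Big]-\sum_{2\leq i<j}\big(|b_i+b_j|^p-|b_i|^p-|b_j|^p\big),
\]
which is $O(|b_1|^{p-2}|b_2||b_3|)$. Its integral is negligible, since $(p-2)r_1+r_2+r_3\geq\beta+\frac1{\sqrt3}-\frac12$. Taylor's formula gives
\begin{equation}\label{psibound}
|\Psi(a,b)|\lesssim|a|^{p-1}|b|\wedge|a||b|^{p-1}\leq|ab|^\beta.
\end{equation}
Hence $D_{ij}:=\int\Psi(v_i,v_j)$ is negligible if $|y_i-y_j|>1$.

Consider a pair at distance one, with labels, coordinates and $m_j,W_j$ as in the first case. By \eqref{psibound}, the region $|x_d|\geq t/4$ contributes negligibly, as $1+\frac34(p-2)>\beta$. In the remaining region write
\[
x=\big(\sqrt{t/2}\,y,\ z_t+\sigma\big),\qquad z_t:=\frac{m_2-m_1}{2\kappa}\log\frac t2,
\]
and divide $v_1,v_2$ by $(t/2)^{-(m_1+m_2)/2}e^{-\kappa t/2}$. By Lemma~\ref{lem_tail}, the resulting functions have $L^p(\d y)$-norms $O(e^{-\kappa\sigma})$ and $O(e^{\kappa\sigma})$. For fixed $\sigma$ they differ by $o(1)$ in $L^p(\d y)$ from
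\[
\Re\big(e^{i\nu(t/2+z_t)}W_1e^{i\zeta\sigma}\big)\quad\text{and}\quad\Re\big(e^{i\nu(t/2-z_t)}W_2e^{-i\zeta\sigma}\big).
\]
By \eqref{psibound} and H\"older's inequality, the $y$-integral of $\Psi$ is $O(e^{-(p-2)\kappa|\sigma|})$. Dominated convergence now gives, for some $m_{12}\in\R$,
\[
D_{12}(t)=(t/2)^{-m_{12}}e^{-\beta\kappa t}\Big(\int I\big(e^{i\nu(t/2+z_t)}W_1,\,e^{i\nu(t/2-z_t)}W_2\big)\d y+o(1)\Big),
\]
where
\begin{equation}\label{defI}
I(A,B):=\int_\R\Psi\big(\Re(Ae^{i\zeta\sigma}),\Re(Be^{-i\zeta\sigma})\big)\d\sigma.
\end{equation}
By \eqref{psibound}, $I$ is continuous and $O(|AB|^\beta)$. On an interval of length $4\pi/\nu$, the shift $z_t$ varies by $o(1)$. By Proposition~\ref{prop_bessel}, the mean of the bracket over such an interval is therefore at least $c\int|W_1W_2|^\beta-o(1)$. We conclude by summing over the pairs at distance one and letting $m'$ be the smallest $m_{ij}$.
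\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_attr}]
We have $\int f(v_i)v_j=\Im\mathcal RF_{ij}(t(y_i-y_j))$, where
\[
F_{ij}(z):=\eps^{-\frac12}\int f(u_i(x))f(u_j(x+z))\d x=O(e^{-\mu|z|})\quad\text{for all }\mu<(p-1)\kappa.
\]
Since $\mathcal R$ commutes with rotations, grouping the pairs by $\ell=|y_i-y_j|\geq1$ gives $J(t)=\sum_\ell\Im\mathcal RF_\ell(0,\ell t)$, with functions $F_\ell$ of the same decay. Apply Lemma~\ref{lem_far}(ii) with $\beta\kappa<\tau<\mu$. Keep the smallest $\ell$, if there is one, for which the second alternative holds. Up to a negligible term,
\[
J(t)=j(t)\big(\cos(\nu\ell t+\phi)+o(1)\big),\qquad j(t):=bt^{-m}e^{-\kappa\ell t},\quad b\geq0.
\]
Let $j'(t):=t^{-m'}e^{-\beta\kappa t}$. Then $j/j'$ has a limit $L\in[0,\infty]$. If $L=\infty$, then \eqref{goal} holds for all large $t$ at which the cosine equals one. If $L<\infty$, then the left side of \eqref{goal} divided by $j'$ is at least
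\[
\beta L\cos(\nu\ell t+\phi)+\Pi(t)+o(1).
\]
This function has positive lower mean, so it is positive for arbitrarily large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_all}]
We verify the hypothesis of Proposition~\ref{prop_comp} by induction on the number of connected components of $G$. It is void if $G$ is connected. Let $y$ have an orbit $\{A_1y,\dots,A_ny\}$ with $1<n<\infty$ points. Its stabilizer $G_y$ has fewer components than $G$. So $\Ra^{G_y,\chi}$ is attained at a solution $u$, and it equals $\|u\|_p^{p-2}$. Apply Proposition~\ref{prop_attr} with $u_j:=\chi(A_j)u\circ A_j^{-1}$ and $y_j:=A_jy$. Then $w_t\in H^2_{G,\chi}$ and $E=n\|u\|_p^p$, so $\Ra^{G,\chi}<n^{1-2/p}\Ra^{G_y,\chi}$.
\end{proof}

\section{Concentration at the poles}\label{sec_poles}

Here we prove Theorem~\ref{thm_one} for $d\geq3$. Throughout, $g_\eps$ is admissible and $2<p<2_\star\leq4$, so that $\alpha<1$ and $\delta<\frac14$. Functions invariant under $O(d-1)\times\{1\}$ are called \emph{axial}. Let
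\[
\Omega_N:=\big\{\xi:|\xi'|\leq N\sqrt h,\ ||\xi_d|-1|\leq N^2h\big\}.
\]

\begin{lemma}\label{lem_poles}
For every $\theta>0$ there exists $N$ such that, for small $\eps$, every axial $u\in H^s$ with $\widehat u=0$ on $\Omega_N$ satisfies $\eps h^{-\alpha}\|u\|_p^2\leq\theta\,\q(u)$.
\end{lemma}

\begin{proof}
We split $u$ into three parts by the size of $||\xi|-1|$, calling each of them $v$ in turn. The first two are treated as in \cite[\S3]{MOS}. If $||\xi|-1|\geq\frac12$, then $\|v\|_p^2\lesssim\q(v)$ by Sobolev embedding, and $\eps h^{-\alpha}\to0$. If $Kh\leq||\xi|-1|\leq\frac12$, we apply the Stein--Tomas inequality $\|\widehat{\varphi\sigma}\|_{2_\star}\lesssim\|\varphi\|_{L^2(\mathbb S^{d-1})}$ \cite{St} on each sphere and Cauchy--Schwarz in the radius. This gives $\|v\|_{2_\star}^2\lesssim K^{1-\gamma}h\eps^{-1}\q(v)$. Interpolation with $\|v\|_2^2\lesssim\eps^{-1}\q(v)$ yields $\eps h^{-\alpha}\|v\|_p^2\lesssim K^{(1-\gamma)\alpha}\q(v)$. Fix $K$ large. From now on constants may depend on $K$.

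For $N^2\geq3K$, the third part has Fourier support in $\{||\xi|-1|\leq Kh,\ |\xi'|\geq N\sqrt h\}$. It suffices to show
\begin{equation}\label{gain}
\|v\|_p\lesssim N^{-c}h^{\alpha/2}\|v\|_2.
\end{equation}
Let $\|v\|_2=1$, $r=|x'|$, $\rho=|\xi'|$, and $V(\rho,\xi_d):=\rho^{(d-2)/2}\widehat v$. Then $\|V\|_{L^2(\R_+\times\R)}\cong1$, and
\[
w(r,x_d):=r^{\frac{d-2}2}v=\frac1{\sqrt{2\pi}}\iint V(\rho,\xi_d)\sqrt{r\rho}\,J_{\frac{d-3}2}(r\rho)e^{ix_d\xi_d}\d\rho\d\xi_d.
\]
For all $z>0$ we have $\sqrt zJ_{(d-3)/2}(z)=\sqrt{2/\pi}\cos(z-\phi_d)+O((1+z)^{-1})$. Put $L:=\sqrt{N/h}$.

For fixed $\xi_d$, the support of $V$ in $\rho$ has length $O(\sqrt h/N)$. Plancherel in $x_d$ and Cauchy--Schwarz in $\rho$ give $\|v\|_{L^2(r\leq L)}^2\lesssim L\sqrt h/N=N^{-1/2}$. Since $\|v\|_{2_\star}\lesssim h^{1/2}$ by Stein--Tomas, we get
\[
\|v\|_{L^p(r\leq L)}\lesssim N^{-(1-\alpha)/4}h^{\alpha/2}.
\]

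Next we claim that $\|w\|_{L^p(\d r\d x_d)}\lesssim h^{3\delta/2}$. The cosine contributes planar Fourier transforms of $V$, which is supported in an annulus of width $2Kh$. For these the claim follows by interpolating the planar Stein--Tomas bound in $L^6$ with $L^2$. By Hausdorff--Young in $x_d$ and Minkowski's inequality, the error term contributes at most a constant times
\[
\Big\|\int|V(\rho,\xi_d)|\rho^{-1/p}\d\rho\Big\|_{L^{p'}(\d\xi_d)}.
\]
Where $\rho\cong\rho_0\geq\sqrt h$, the $\rho$-sections of the support have length $O(h/\rho_0)$, and $\xi_d$ lies in a set of measure $O(\rho_0^2)$. By H\"older's inequality this piece is $\lesssim\rho_0^{-1/p}(h/\rho_0)^{1/2}\rho_0^{2\delta}=h^{1/2}\rho_0^{3\delta-1}$. Summing over dyadic $\rho_0$ proves the claim. Consequently
\[
\|v\|_{L^p(r\geq L)}\lesssim L^{-(d-2)\delta}h^{3\delta/2}=N^{-(d-2)\delta/2}h^{\alpha/2},
\]
and \eqref{gain} follows.
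\end{proof}

Let $\mathcal B_N$ consist of the complex-valued $U(y,t)\in L^2(\R^{d-1}\times\R)$ that are radial in $y$ and have Fourier support in $\{|\eta|\leq N,\ |\tau|\leq N^2\}$. Let $P_N$ be the Fourier projection onto this set. For small $\eps$, the real axial functions with Fourier support in $\Omega_N$ are exactly
\[
u(x)=\Re\big(e^{ix_d}U(\sqrt h\,x',hx_d)\big),\qquad U\in\mathcal B_N.
\]
Such a $u$ is $G_1$-symmetric if and only if $U=U^*$, where $U^*(y,t):=\overline{U(y,-t)}$. Equivalently, $\widehat U$ is real. With $C_p$ the mean of $|\cos|^p$, we have
\[
\q(u)=\tfrac12\eps h^{-\frac{d+1}2}Q_\eps(U),\qquad\|u\|_p^p=(C_p+O_N(h))h^{-\frac{d+1}2}\|U\|_p^p,
\]
\[
Q_\eps(U):=\iint\eps^{-1}g_\eps\big(|(\sqrt h\,\eta,1+h\tau)|\big)|\widehat U|^2\d\eta\d\tau\gtrsim\|U\|_2^2.
\]
To see the second formula, replace $U$ by its averages over $t$-intervals of length $2\pi h$ and use Bernstein's inequality $\|\partial_tU\|_p\leq N^2\|U\|_p$.

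Set $\Lambda_\eps^\ax:=2C_p^{2/p}\eps^{-1}h^\alpha\Ra^\ax$, and define $\Lambda_\eps^1$ in the same way. Both are $\cong1$ by \eqref{rate}. Fourier truncation to $\Omega_N$ preserves both symmetries and does not increase $\q$. So Lemma~\ref{lem_poles} has the following consequence. For every $\theta>0$ there is $N_\theta$ such that, for $N\geq N_\theta$ and $\eps$ small depending on $N$ and $\theta$,
\begin{gather}
\|U-P_{N_\theta}U\|_p^2\leq\theta\,Q_\eps(U)\qquad(U\in\mathcal B_N),\label{tight}\\
\Big|\Lambda_\eps^\ax-\inf_{U\in\mathcal B_N}\frac{Q_\eps(U)}{\|U\|_p^2}\Big|\leq\theta,\qquad
\Big|\Lambda_\eps^1-\inf_{U=U^*\in\mathcal B_N}\frac{Q_\eps(U)}{\|U\|_p^2}\Big|\leq\theta.\label{approx}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm_one} for $d\geq3$]
Choose $U\in\mathcal B_N$ with $\|U\|_p=1$ and $Q_\eps(U)\leq\Lambda_\eps^\ax+2\theta$, where $N$ is large. The constants below do not depend on $\theta$, $N$ or $\eps$. By \eqref{tight} there is a fixed $N_0$ with $\|P_{N_0}U\|_p\geq\frac12$. As $\|U\|_2\lesssim1$, we get $\|P_{N_0}U\|_\infty\gtrsim1$. Since $P_{N_0}$ is convolution with a fixed $L^2$-function,
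\begin{equation}\label{ball}
\|U\|_{L^2(B)}\gtrsim1\quad\text{for some ball $B$ of radius }O(1).
\end{equation}
By H\"older's inequality, the set $S:=B\cap\{|U|\geq c\}$ has measure $\gtrsim1$. Let $S_{t_0}$ be its reflection across $\{t=t_0\}$. Then
\[
\int|S\cap S_{t_0}|\d t_0=\frac12\int|\{t:(y,t)\in S\}|^2\d y\gtrsim1,
\]
and only $t_0$ in an interval of length $O(1)$ contribute. After a translation in $t$ we may thus assume $\int(|U|\wedge|U^*|)^p\gtrsim1$.

Multiplying $U$ by $e^{i\phi}$ multiplies the $Q_\eps$-inner product of $U$ and $U^*$ by $e^{2i\phi}$. So we may also assume that this inner product is purely imaginary. Then $V_1:=U+U^*$ and $V_2:=i(U-U^*)$ satisfy $V_j=V_j^*$ and $Q_\eps(V_j)=2Q_\eps(U)$. For $a,b\in\Co$,
\[
|a+b|^p+|a-b|^p\geq2(|a|^2+|b|^2)^\beta\geq2|a|^p+2|b|^p+2(2^\beta-2)(|a|\wedge|b|)^p.
\]
Hence $\|V_j\|_p^p\geq2+c$ for at least one $j$, and \eqref{approx} gives
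\[
\Lambda_\eps^1\leq2(2+c)^{-2/p}(\Lambda_\eps^\ax+2\theta)+\theta.
\]
For small $\theta$ this proves \eqref{bind1}. The only finite $G_1$-orbits with more than one point are the pairs $\{\pm te_d\}$, whose stabilizer is $O(d-1)\times\{1\}$. So Proposition~\ref{prop_comp} applies.
\end{proof}

\section{The first link}\label{sec_link}

We now prove Theorem~\ref{thm_link}, starting with a finite-dimensional problem. For $a\in\Co^7$, $\omega>0$ and real frequencies $\mu_0=0,\mu_1,\dots,\mu_6$, set
\[
\mathcal N(a)^p:=\lim_{T\to\infty}\frac1T\int_0^T\Big|\sum_{j=0}^6a_je^{i\mu_jt}\Big|^p\d t,\qquad|a|_\omega^2:=|a_0|^2+\omega\sum_{j=1}^6|a_j|^2.
\]

\begin{lemma}\label{lem_chiral}
Let $2<p<4$. One can choose $\omega$ and the $\mu_j$ so that $A:=\max_{a\neq0}\mathcal N(a)/|a|_\omega$ is not attained at any real vector.
\end{lemma}

\begin{proof}
Note that $1<\beta<2$, so $(-1)^k\binom\beta k>0$ for $k\geq2$, and $\sum_{k\geq2}|\binom\beta k|=\beta-1$.

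\emph{Step 1: independent frequencies.} For $0<x=|b|^2\leq1$,
\[
\|1+bz\|_{L^p(\T)}^p=\sum_k\tbinom\beta k^2x^k\leq1+\beta^2x+(\beta-1)^2x^2<(1+\beta x)^\beta.
\]
The last step holds because the second order Taylor remainder of the right side is at least $\frac{\beta^3(\beta-1)}{2(1+\beta)}x^2$, and $\beta^3>2(\beta^2-1)$. Since $\|a+bz\|_p=\|b+az\|_p$, it follows that $\|a+bz\|_p^2<|a|^2+\beta|b|^2$ whenever $b\neq0$. This is a strict form of a special case of Weissler's inequality \cite{We}. Iterating it with the triangle inequality in $L^\beta$ gives
\begin{equation}\label{indep}
\Big\|a_0+\sum_{j=1}^6a_jz_j\Big\|_{L^p(\T^6)}<|a|_\beta\qquad\text{unless }a_1=\dots=a_6=0.
\end{equation}

\emph{Step 2: resonances.} For $m\geq1$ let
\[
X:=z_1^{2m}z_2,\qquad Y:=z_3^{m+1}\bar z_4^{\,m},\qquad Z:=\bar z_5^{\,2m}z_6,\qquad T_m:=\{z\in\T^6:X=Y=Z\}.
\]
These are primitive characters in separate variables, so $T_m$ is a connected $4$-torus. Choose the $\mu_j$ so that $(e^{i\mu_jt})_{j=1}^6$ equidistributes in $T_m$. Then $\mathcal N(a)=\|a_0+\sum a_jz_j\|_{L^p(T_m)}$. For small $b\in\Co^6$,
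\begin{equation}\label{series}
\mathcal N(1,b)^p=\sum_{k,l\geq0}\tbinom\beta k\tbinom\beta l\int_{T_m}\Big(\sum b_jz_j\Big)^k\Big(\overline{\sum b_jz_j}\Big)^l.
\end{equation}
The characters that are trivial on $T_m$ are $X^iY^jZ^k$ with $i+j+k=0$. The nonconstant ones have degree at least $4m+2$, with equality only for $X\bar Y$, $Y\bar Z$, $X\bar Z$ and their conjugates. Hence \eqref{series} equals a function of $|b_1|,\dots,|b_6|$ plus
\begin{equation}\label{phase}
2\Re\big(K_1X\bar Y+K_1Y\bar Z-K_2X\bar Z\big)(b)+O_m(|b|^{4m+3}),
\end{equation}
where the multinomial theorem gives
\[
K_1=\tbinom\beta{3m+1}\tbinom\beta{m+1}\frac{(3m+1)!}{(2m)!\,m!}>0,\qquad K_2=-\beta\tbinom\beta{4m+1}\frac{(4m+1)!}{(2m)!^2}>0.
\]
Since $|\binom\beta k|\cong k^{-\beta-1}$, we have $K_1^{1/m}\to\frac{27}4$ and $K_2^{1/m}\to16$. So $K_2>K_1$ for large $m$.

\emph{Step 3: moduli.} Let $\omega=\beta-\theta$, $x_j=|b_j|^2$ and $S=\sum x_j$. By \eqref{series}, uniformly in $m$,
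\[
\mathcal N(1,b)^p=1+\beta^2S+\tbinom\beta2^2\Big(2S^2-\sum x_j^2\Big)+O(S^3),
\]
and therefore
\begin{equation}\label{log}
p\log\frac{\mathcal N(1,b)}{|(1,b)|_\omega}=\beta\theta S-\frac{\beta^2(\beta-1)}2S^2-\tbinom\beta2^2\sum x_j^2+O(\theta S^2+S^3).
\end{equation}
For $\theta=0$ this is negative when $0<S\leq S_0$, with $S_0$ independent of $m$. As $m\to\infty$, the Haar measure of $T_m$ tends weakly to that of $\T^6$. By \eqref{indep} and compactness we can thus fix $m$ such that $K_2>K_1$ and $\mathcal N(a)<|a|_\beta$ unless $a_1=\dots=a_6=0$.

Now let $\theta\to0^+$. It follows that all maximizers are multiples of vectors $(1,b)$ with $b\to0$. The maximum of \eqref{log} is nonnegative, so $S=O(\theta)$. Dividing \eqref{log} by $\theta^2$, we see that $x/\theta$ tends to the maximizer of a strictly concave symmetric quadratic polynomial. Hence $x_j=(x_*+o(1))\theta$ for all $j$, with the same $x_*>0$.

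\emph{Step 4: phases.} Keep these moduli, and let $\phi,\phi'$ be the arguments of $X\bar Y$ and $Y\bar Z$ at $b$. They can be prescribed freely. Uniformly in the phases, \eqref{phase} equals
\[
2(x_*\theta)^{2m+1}\big(K_1\cos\phi+K_1\cos\phi'-K_2\cos(\phi+\phi')+o(1)\big).
\]
For real $b$ we have $\phi,\phi'\in\{0,\pi\}$, and the bracket is at most $K_2+o(1)$. For $\phi=\phi'=\arccos\frac{K_1}{2K_2}$ it equals $K_2+\frac{K_1^2}{2K_2}+o(1)$. So no maximizer is real when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_link}]
In \eqref{symbol} take $c_0:=1$, $c_1=\dots=c_6:=1/\omega$ and $b_j:=2M\mu_j$, with $M$ to be fixed. For each $M$, this symbol is comparable to the biharmonic one, hence admissible.

Let $w(\eta,\tau):=1+(|\eta|^2+2\tau)^2$ and $Q(U):=\iint w|\widehat U|^2$. Let $\mathcal X$ be the Hilbert space of those $U$, radial in $y$, with $Q(U)<\infty$. The union of the $\mathcal B_N$ is dense in $\mathcal X$. For the biharmonic symbol, the weight of $Q_\eps$ tends to $w$ locally uniformly. So \eqref{tight} and \eqref{approx} give
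\begin{equation}\label{limit}
\Lambda:=\inf_{U\in\mathcal X}\frac{Q(U)}{\|U\|_p^2}>0,\qquad\|U-P_{N_\theta}U\|_p^2\leq\theta\,Q(U)\quad(U\in\mathcal X).
\end{equation}
In particular, $\mathcal X$ embeds compactly into $L^p_{\rm loc}$. For the symbol \eqref{symbol}, the limiting form is
\[
Q^M(U):=\iint\Big(\sum_j\frac{c_j}{w(\eta,\tau-M\mu_j)}\Big)^{-1}|\widehat U|^2
=\min\Big\{\sum_j\frac{Q(U_j)}{c_j}:U=\sum_je^{iM\mu_jt}U_j\Big\}.
\]
The second equality is Cauchy--Schwarz at each frequency. The optimal $\widehat U_j$ are real if $\widehat U$ is. By \eqref{approx}, $\Lambda_\eps^\ax$ and $\Lambda_\eps^1$ converge to the infima $\Lambda^\ax(M)$ and $\Lambda^1(M)$ of $Q^M(U)/\|U\|_p^2$ over $\mathcal X$ and over $\{U\in\mathcal X:U=U^*\}$. It therefore suffices to prove
\begin{equation}\label{gap}
\limsup_{M\to\infty}\Lambda^\ax(M)\leq\frac\Lambda{A^2}<\liminf_{M\to\infty}\Lambda^1(M).
\end{equation}

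Uniformly for $\vec U=(U_0,\dots,U_6)$ in bounded subsets of $\mathcal X^7$,
\begin{equation}\label{average}
\Big\|\sum_je^{iM\mu_jt}U_j\Big\|_p=\|\mathcal N(\vec U)\|_p+o(1)\qquad(M\to\infty).
\end{equation}
Indeed, by \eqref{limit} we may assume $U_j\in\mathcal B_N$ for a fixed $N$. We then replace $\vec U$ by its averages over $t$-intervals of length $M^{-1/2}$, and use that the limit defining $\mathcal N(a)$ is uniform for $|a|=1$. Choosing $\vec U=aV$, with $a$ a maximizer for $A$ and $V$ almost optimal for $\Lambda$, proves the first inequality in \eqref{gap}.

Suppose that the second one fails. Along a sequence $M\to\infty$ we then find $U_j=U_j^*$ with $\sum c_j^{-1}Q(U_j)=\Lambda$ and, by \eqref{average},
\begin{equation}\label{equal}
A^2-o(1)\leq\|\mathcal N(\vec U)\|_p^2\leq A^2\big\||\vec U|_\omega\big\|_p^2\leq A^2\sum_jc_j^{-1}\|U_j\|_p^2\leq A^2.
\end{equation}
Along a subsequence, each $U_j$ either tends to zero in $\mathcal X$, or is a minimizing sequence for $\Lambda$ with $\|U_j\|_p\cong1$. In the latter case \eqref{limit} yields balls as in \eqref{ball}, with centers $(y_M,t_M)$. The $y_M$ are bounded, since $U_j$ is bounded in $L^2$ and radial in $y\in\R^{d-1}$ with $d-1\geq2$. So a subsequence of $U_j(\cdot,\cdot+t_M)$ has a nonzero limit, weakly and almost everywhere. The Brezis--Lieb argument in the proof of Proposition~\ref{prop_comp} shows that the convergence is strong in $L^p$. Because $|U_j|$ is even in $t$, the $t_M$ must then be bounded.

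Thus, along a subsequence, $\vec U\to\vec V\neq0$ in $L^p$, where $V_j=V_j^*\in\mathcal X$ and $Q(V_j)=\Lambda\|V_j\|_p^2$. By \eqref{equal}, $\mathcal N(\vec V)=A|\vec V|_\omega$ almost everywhere. Now
\begin{equation}\label{firstorder}
Q(V)=\|V\|_2^2+4\big\|\partial_t\big(e^{-it\Delta_y/2}V\big)\big\|_2^2,
\end{equation}
so $t\mapsto\vec V(\cdot,t)$ is continuous with values in $L^2$. Hence $\mathcal N(\vec V)=A|\vec V|_\omega$ also holds almost everywhere on $\{t=0\}$. There $\vec V$ is real, and Lemma~\ref{lem_chiral} forces $\vec V(\cdot,0)=0$. By \eqref{firstorder}, $\mathbf 1_{t>0}V_j$ then belongs to $\mathcal X$. If $V_j\neq0$, its quotient is $2^{2/p-1}\Lambda<\Lambda$. This contradiction proves \eqref{gap}.
\end{proof}

\section{Multiplicity}\label{sec_many}

\begin{proof}[Proof of Theorem~\ref{thm_many}]
Let $m\geq3$ be odd and let $\varrho$ be the rotation by $\pi/m$ in the $(x_1,x_2)$-plane. We look for solutions with $u\circ\varrho=-u$.

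\emph{Existence for $d\geq4$.} Write $\R^d=\Co^2\times\R^{d-4}$. Let $G$ be generated by $\varrho$ and the circle acting by scalars on $\Co^2$. Let $\chi(\varrho)=-1$, and $\chi=1$ on the circle. The class contains $\Re\big((z_1\bar z_2)^m\big)e^{-|x|^2}$. Every orbit is infinite or a single point, so Proposition~\ref{prop_comp} applies.

\emph{Existence for $d\leq3$.} Let $G$ be generated by $\varrho$, with $\chi(\varrho)=-1$. For the biharmonic symbol we use Theorem~\ref{thm_all}. In general, Proposition~\ref{prop_comp} requires $\Ra^{G,\chi}<(2m)^{1-2/p}\Ra^\circ$. Fix $0\neq\varphi\in C_c^\infty(\R^{d-1})$. In cylindrical coordinates $(r,\vartheta,x'')$, set
\[
w_m:=\varphi\big(\sqrt h(r-m),\sqrt h\,x''\big)\cos(m\vartheta).
\]
For an integer $l\geq\gamma\vee s$ we have $g_\eps(r)\lesssim\eps(1+h^{-2l}(r^2-1)^{2l})$, so
\[
\q(w_m)\lesssim\eps\big(\|w_m\|_2^2+h^{-2l}\|(\Delta+1)^lw_m\|_2^2\big).
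\]
On the first factor of $w_m$, the operator $\Delta+1$ acts as $\partial_r^2+\Delta_{x''}+r^{-1}\partial_r+1-m^2r^{-2}$. As $m\to\infty$, its lower order coefficients tend to zero on the support, together with all derivatives. Hence $\limsup_mm^{-1}\q(w_m)\lesssim\eps h^{-(d-1)/2}$ and $\lim_mm^{-1}\|w_m\|_p^p\cong h^{-(d-1)/2}$. This gives
\[
\limsup_{m\to\infty}m^{\frac2p-1}\Ra^{G,\chi}\lesssim\eps h^{-(d-1)\delta}.
\]
Since $(d-1)\delta<1\wedge\alpha$, the right side is $o(\Ra^\circ)$ by \eqref{rate}. So for each small $\eps$ we obtain a solution $u_m$ for all large odd $m$.

\emph{The energies diverge.} Otherwise a subsequence of $(u_m)$ is bounded in $H^s$. As $\|u_m\|_p^{p-2}\geq\Ra^\circ$, suitable translates $u_m(\cdot+x_m)$ have a weak limit $v\neq0$. If the first two coordinates of $x_m$ were unbounded, the $\varrho$-orbit of $x_m$ would contain arbitrarily many mutually distant points, contradicting the $L^p$-bound. So we may assume $\varrho x_m=x_m$. Since $\varrho$ tends to the identity, we get $v=-v$, which is absurd.

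\emph{No $u_m$ is radial or block-radial.} Radial functions are $G_1$-symmetric, so suppose that $u=u_m$ is $G_k$-symmetric in some Euclidean frame. Then $u$ is even about a point. This point is unique because $0\neq u\in L^2$. So it is fixed by $\varrho$, and we take it as the origin. If $d=2$, this contradicts $u(-x)=u(\varrho^mx)=-u(x)$.

If $d\geq3$, the closed group $K:=\{A\in O(d):u\circ A=u\}$ contains $G_k$, is normalized by $\varrho$, and does not contain $\varrho\in SO(d)$. The group $G_k$ acts irreducibly on the complement $\R^{d-k}\otimes\R^k$ of its Lie algebra in $\mathfrak{so}(d)$. Therefore $K$ and $G_k$ have the same Lie algebra, and $\varrho$ permutes the two blocks. As $\varrho x\cdot x>0$ for $x\neq0$, it preserves each of them. Thus $\varrho\in G_k\subset K$, a contradiction.
\end{proof}

\appendix

\section{A compactness criterion}\label{app_comp}

Here we only use that $\sqrt{\q}$ is an equivalent Hilbert norm on $H^s$, invariant under rigid motions.

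\begin{proposition}\label{prop_comp}
Assume $2<p<2_s^\star$ and $H^s_{G,\chi}\neq\{0\}$. Suppose that $\Ra^{G,\chi}<n^{1-2/p}\Ra^{G_y,\chi}$ whenever the orbit of $y\in\R^d$ has $n$ points with $1<n<\infty$. Then $\Ra^{G,\chi}$ is attained at a solution of \eqref{gen}.
\end{proposition}

\begin{proof}
Let $(u_l)$ be minimizing, with $\|u_l\|_p=1$. We pass to subsequences freely. By Lions' lemma, a bounded sequence in $H^s$ that does not tend to zero in $L^p$ has translates with a nonzero weak limit; see \cite{L} and \cite[\S2]{BLSS}. So $u_l(\cdot+x_l)\rightharpoonup v\neq0$. Changing $x_l$ by a bounded sequence only translates $v$.

Let $V$ be the subspace fixed by the identity component of $G$. It consists of the vectors with finite orbit. If the $V^\perp$-components of $x_l$ were unbounded, their directions would converge to a vector with infinite orbit. For every $n$ we could then find $A_1,\dots,A_n\in G$ with $|A_ix_l-A_jx_l|\to\infty$ for $i\neq j$. This would give $n\|v\|_p^p\leq1$ for all $n$. So we may assume $x_l\in V$.

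On $V$ the group acts through a finite quotient. Hence we may assume that, for each $A\in G$, the sequence $|Ax_l-x_l|$ is bounded or tends to infinity. The elements of the first kind form a subgroup $S$ of finite index $n$. Replace $x_l$ by the barycenter of $Sx_l$. Then $S=G_{x_l}$ for large $l$, and $v\in H^s_{S,\chi}$. With coset representatives $A_1,\dots,A_n$, set
\[
r_l:=u_l-\sum_j\chi(A_j)v(A_j^{-1}\cdot-x_l)\in H^s_{G,\chi},\qquad\theta:=n\|v\|_p^p.
\]
Weak convergence and the Brezis--Lieb lemma \cite{BrL} give $\q(u_l)=n\q(v)+\q(r_l)+o(1)$ and $\|r_l\|_p^p\to1-\theta$. Therefore
\[
\Ra^{G,\chi}\geq n\q(v)+\Ra^{G,\chi}(1-\theta)^{\frac2p}\geq n^{1-\frac2p}\Ra^{S,\chi}\theta^{\frac2p}+\Ra^{G,\chi}(1-\theta)^{\frac2p}.
\]
Since $\theta>0$, the hypothesis and the strict concavity of $\theta^{2/p}$ force $n=1$ and $\theta=1$. Thus $v$ is a minimizer. As $g_\eps(|D|)^{-1}f(v)$ belongs to $H^s_{G,\chi}$, the Euler--Lagrange equation in that space shows that a multiple of $v$ solves \eqref{gen}.
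\end{proof}

\section{A Bessel integral bound}\label{app_bessel}

\begin{proposition}\label{prop_bessel}
Let $2<p\leq3$ and $\nu>\kappa>0$. The function \eqref{defI} satisfies
\[
\frac1{2\pi}\int_0^{2\pi}I(e^{i\theta}A,e^{i\theta}B)\d\theta\geq c|AB|^\beta\qquad(A,B\in\Co).
\]
\end{proposition}

\begin{proof}
By homogeneity and a shift in $\sigma$, we may assume $A=e^{i\phi_1}$ and $B=e^{i\phi_2}$. By scaling, $|a|^p=K\int_0^\infty(\cos(ra)-1+\frac12r^2a^2)r^{-p-1}\d r$ with $K>0$. With $e(a):=e^{ia}-1-ia$, this formula and its derivative give
\[
\Psi(a,b)=K\int_0^\infty\Re\big(e(ra)e(rb)\big)r^{-p-1}\d r.
\]
Substitute $r_1=re^{-\kappa\sigma}$, $r_2=re^{\kappa\sigma}$ and $\vartheta=\theta+\frac\nu\kappa\log r$. The mean in question becomes
\[
\frac K{4\pi\kappa}\Re\int_0^{2\pi}\Theta(\phi_1+\vartheta)\Theta(\phi_2+\vartheta)\d\vartheta,\qquad
\Theta(\vartheta):=\int_0^\infty e\big(r\cos(\vartheta-\tfrac\nu\kappa\log r)\big)\frac{\d r}{r^{\beta+1}}.
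\]
All integrals converge absolutely, since $|e(a)|\lesssim|a|\wedge a^2$ and $1<\beta\leq\frac32$. By the Jacobi--Anger expansion, the Fourier coefficients of $\Theta$ are
\[
\Theta_m=i^{|m|}\int_0^\infty\widetilde J_{|m|}(r)\,r^{-\beta-1-im\nu/\kappa}\d r,
\]
where $\widetilde J_0=J_0-1$, $\widetilde J_1=J_1-\frac r2$, and $\widetilde J_m=J_m$ for $m\geq2$. As $\Theta_0$ is real and $|\Theta_{-m}|=|\Theta_m|$, it suffices to show $\Theta_0^2>2\sum_{m\geq1}|\Theta_m|^2$.

Weber's integral \cite[\S13.24]{Wa} states that
\[
\int_0^\infty J_m(r)r^{w-1}\d r=2^{w-1}\frac{\Gamma(\frac{m+w}2)}{\Gamma(1+\frac{m-w}2)}\qquad(-m<\Re w<\tfrac12).
\]
By analytic continuation, it remains valid for $-m-2<\Re w<-m$ once the first Taylor term of $J_m$ is subtracted. Hence
\[
\gamma_m:=2^{\beta+1}|\Theta_m|=\Big|\frac{\Gamma(z_m)}{\Gamma(z_m+1+\beta)}\Big|,\qquad z_m:=\frac{m-\beta}2+\frac{im\nu}{2\kappa}.
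\]
Since $0.88\leq\Gamma\leq1$ on $[1,2]$,
\[
\gamma_0=\frac{\Gamma(2-\frac\beta2)}{\frac\beta2(1-\frac\beta2)\Gamma(1+\frac\beta2)}>3.5.
\]
Let $m\geq1$ and $x_m:=\Re z_m\geq-\frac14$. Euler's beta integral and the monotonicity of $\Gamma$ on $[\frac32,\infty)$ give
\[
\Big|\frac{\Gamma(z_m+2)}{\Gamma(z_m+1+\beta)}\Big|\leq\frac{\Gamma(x_m+2)}{\Gamma(x_m+1+\beta)}\leq1,\qquad\text{so}\qquad\gamma_m\leq\frac1{|z_m||z_m+1|}.
\]
Now $\Im z_m\geq\frac m2$, because $\nu>\kappa$. Thus $\gamma_m^2\leq16m^{-4}$, and
\[
\gamma_1^{-2}\geq(x_1^2+\tfrac14)\big((x_1+1)^2+\tfrac14\big)=(x_1+\tfrac12)^4+\tfrac14\geq\tfrac14.
\]
Altogether, $2\sum_{m\geq1}\gamma_m^2\leq8+32\big(\frac{\pi^4}{90}-1\big)<11<\gamma_0^2$.
\end{proof}

\section{The case $d=2$}\label{app_plane}

We finish the proof of Theorem~\ref{thm_one}. Let $d=2$ and $p\geq3$. The argument works for every $\eps\in(0,1)$.

Let $u\neq0$ solve \eqref{gen} and put $u_t(x):=u(x_1,t-x_2)$. We claim that, for some $t$, the Rayleigh quotient of $u+u_t$ is less than $2^{1-2/p}$ times that of $u$. As in \S\ref{sec_attr}, it suffices to verify \eqref{goal} at a point where $|J|$ is small, with $J(t):=2\int f(u)u_t$ and $D(t):=\int\Psi(u,u_t)$. By \eqref{double}, $\Psi\geq0$, and $\Psi(a,b)>0$ if $ab<0$.

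Since $2\leq p-1\leq p$, the function $F:=f(u)$ is integrable. So $\widehat F$ is bounded and uniformly continuous. By Plancherel's identity,
\[
J(t)=\int_\R e^{it\xi_2}k(\xi_2)\d\xi_2,\qquad k(\xi_2):=2\int_\R\frac{\widehat F(\xi_1,\xi_2)\overline{\widehat F(\xi_1,-\xi_2)}}{g_\eps(|\xi|)}\d\xi_1.
\]
Here $k\in L^1$, so $J$ is continuous and vanishes at infinity. As $s>\frac12$, the integrals $\int g_\eps(|\xi|)^{-1}\d\xi_1$ are bounded in $\xi_2$. Thus $k$ is bounded and $\liminf_{\xi_2\to0}\Re k(\xi_2)\geq0$. It follows that
\[
\liminf_{L\to\infty}\int J(t)e^{-t^2/L^2}\d t\geq0.
\]
So either $J$ is positive somewhere, or $J\equiv0$. In the first case $J$ takes arbitrarily small positive values, at which \eqref{goal} holds. In the second case choose $t$ with $uu_t\not\equiv0$. Then $J(t)=0$ forces $uu_t<0$ on a set of positive measure, so $D(t)>0$. This proves the claim.

A translate of $u+u_t$ is even in $x_2$, and it is even in $x_1$ if $u$ is. Ground states exist by Proposition~\ref{prop_comp}. Applying the claim to one of them and exchanging the coordinates gives $\Ra^\ax<2^{1-2/p}\Ra^\circ$. Hence $\Ra^\ax$ is attained, again by Proposition~\ref{prop_comp}. Applying the claim to its minimizer gives
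\[
\Ra^1<2^{1-\frac2p}\Ra^\ax<4^{1-\frac2p}\Ra^\circ.
\]
These are the hypotheses of Proposition~\ref{prop_comp} for $G_1$, so $\Ra^1$ is attained.\qed

\end{document}
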